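\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spa}{span}

\title[Dropping ones by exchanging two factors]{Dropping ones from multiple zeta values by exchanging two factors}
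\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirose, Maesaka, Seki, and Watanabe that the values $\zeta(k_1,\dots,k_r)$ with all $k_i\geq 2$ span the multiple zeta values over $\ZZ$.
We collect Riemann sums for the iterated integrals in one finite non-commutative product.
A single substitution exchanges the factors of this product in pairs and thereby refines the mesh.
The theorem follows, with an explicit formula for the coefficients.
We also recover the original recursion and the refinement for finite sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Previous results}
An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, and its \emph{weight} is $k_1+\cdots+k_r$.
For a positive integer $N$, put
\[
\zeta_N(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},\qquad \zeta_N(\varnothing)\coloneqq 1.
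\]
If $k_r\geq 2$, then $\bk$ is called \emph{admissible}, and the limit $\zeta(\bk)\coloneqq\lim_{N\to\infty}\zeta_N(\bk)$ is a \emph{multiple zeta value}.
Among the indices of weight $k\geq 2$, let $\II_k^{\mathrm{adm}}$ be the set of admissible ones and $\II_k^{\geq 2}$ the set of those with no component equal to $1$.

Brown~\cite{Brown} proved that the values with all components in $\{2,3\}$ span the multiple zeta values over $\QQ$.
Hirose~\cite{Hirose} recently showed that odd denominators suffice; see also Seki's exposition~\cite{Seki}.
Ecalle~\cite{Ecalle} gave an algorithm that removes the components $1$, with rational coefficients.
Integral expansions without ones were found by Kaneko--Sakata~\cite{KS} for $\zeta(1,\dots,1,k)$ and by Murahara--Sakata~\cite{MS} for certain sums of multiple zeta values.
The general integral statement is the following.

\begin{theorem}[{Hirose--Maesaka--Seki--Watanabe~\cite[Theorem~1.7]{HMSW}}]\label{thm:HMSW}
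Let $k\geq 2$ and $\bk\in\II_k^{\mathrm{adm}}$.
There are explicitly given integers $c_{\bk;\bl}$ such that
\begin{equation}\label{eq:expansion}
\zeta(\bk)=\sum_{\bl\in\II_k^{\geq 2}}c_{\bk;\bl}\,\zeta(\bl).
\end{equation}
Hence $\spa_{\ZZ}\{\zeta(\bk)\mid\bk\in\II_k^{\mathrm{adm}}\}=\spa_{\ZZ}\{\zeta(\bl)\mid\bl\in\II_k^{\geq 2}\}$.
\end{theorem}

We know of two earlier proofs.
Both establish a difference equation in $N$ for finite sums $\zeta_N^{\dia}(\bk)$ that tend to $\zeta(\bk)$.
The proof in \cite{HMSW} rewrites these sums using an identity of Hirose--Matsusaka--Seki~\cite{HMS}.
It then compares the sums for $N$ and for $N+1$ with a third family, by two inclusion--exclusion calculations.
Hirose--Maesaka--Watanabe~\cite{HMW} prove a $q$-analogue, whose finite form gives a second proof on letting $q\to1$.
They introduce another truncation parameter and verify, by induction and a case analysis, a recurrence indexed by partial domino tilings.
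Van Ittersum~\cite{vI} solved the resulting recursion in closed form.

\subsection{The main result}\label{subsec:main}
In the proof given here, the difference equation comes from two factorizations of one quadratic polynomial.

Let $R\coloneqq\QQ[u]\langle\!\langle x,y\rangle\!\rangle$ be the ring of formal series in non-commuting letters $x,y$ whose coefficients are polynomials in a central variable $u$.
All maps on $R$ below are $\QQ[u]$-linear and continuous for the filtration by length of words.
We write $\langle f,w\rangle$ for the coefficient of a word $w$ in $f$, and extend this linearly in $w$.
To an index we attach the word $\sw(\bk)\coloneqq yx^{k_1-1}\cdots yx^{k_r-1}$, with $\sw(\varnothing)\coloneqq1$.

Define $\eta=\sum_{j\geq1}\eta_ju^j$ by the equation
\begin{equation}\label{eq:eta}
\eta=u\bigl((x+\eta)(y+\eta)-yx\bigr).
\end{equation}
This means that
\[
\eta_1=xy-yx,\qquad \eta_{j+1}=x\eta_j+\eta_jy+\sum_{i=1}^{j-1}\eta_i\eta_{j-i}.
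\]
Thus $\eta_j\in\ZZ\langle x,y\rangle$ is homogeneous of degree $j+1$, and $\eta\in R$.
Let $\sigma$ be the ring endomorphism of $R$ with $\sigma(x)=x+\eta$ and $\sigma(y)=y+\eta$, and put
\begin{equation}\label{eq:T}
T(u)f\coloneqq(1-uy)^{-1}\,\sigma(f)\,(1-ux)^{-1}.
\end{equation}
All series here have integer coefficients, and each factor $u$ comes with one extra letter.
Therefore $T(u)=\mathrm{id}+\sum_{j\geq1}u^jT_j$, where $T_j$ sends a word of length $d$ to a $\ZZ$-linear combination of words of length $d+j$.

\begin{theorem}\label{thm:main}
For every $k\geq2$ and $\bk\in\II_k^{\mathrm{adm}}$, the expansion \eqref{eq:expansion} holds with the integers
\begin{equation}\label{eq:c}
c_{\bk;\bl}\coloneqq\bigl\langle T_{l_s}\cdots T_{l_1}(1),\,\sw(\bk)\bigr\rangle,\qquad \bl=(l_1,\dots,l_s).
\end{equation}
\end{theorem}

This contains Theorem~\ref{thm:HMSW}.
The only fact about multiple zeta values used in the proof is their classical integral expression \eqref{eq:integral}.

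\begin{example}
Up to words that begin with $x$ or end with $y$, one has
\[
T_4(1)\equiv yx^3+y^2x^2+y^3x,\qquad T_2T_2(1)\equiv yxyx-y^2x^2.
\]
The coefficients of $y^3x$ and $y^2x^2$ give $\zeta(1,1,2)=\zeta(4)$ and $\zeta(1,3)=\zeta(4)-\zeta(2,2)$.
\end{example}

\begin{remark}
The plan of taking differences in $N$ is due to \cite{HMSW}.
So are the Riemann sums \eqref{eq:Riemann}, which are denoted there by $\zeta_N^{\dia\flat}$ and modify those of Maesaka--Seki--Watanabe~\cite{MSW}.
Generating series in commuting variables are used in \cite{HMW,vI}, and \cite{vI} also turns the solution of the recursion into an ordered product of matrices.
Our non-commutative series is a discrete counterpart of the holonomy that defines Drinfeld's associator~\cite{Drinfeld}.
Exchanging the factors of a matrix polynomial is a familiar device in discrete integrable systems; see Moser--Veselov~\cite{MV}.
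What we add is the observation that such an exchange carries out the step from $N$ to $N+1$.
\end{remark}

\subsection{Two complements}\label{subsec:complements}
In \cite{HMSW}, Theorem~\ref{thm:HMSW} comes with a refinement for finite sums and with a particular recursion for the coefficients.
We need neither to prove Theorem~\ref{thm:main}, but both can be obtained from the operator $T(u)$.

For an admissible index $\bk=(k_1,\dots,k_r)$, the finite sum mentioned above is
\[
\zeta_N^{\dia}(\bk)\coloneqq\sum_{A\subset\{i\,\mid\,k_i=1\}}\ \sum_{\substack{0<n_1\leq\cdots\leq n_r<N\\ n_i<n_{i+1}\ (i<r,\ i\notin A)}}\ \prod_{i\in A}\frac{1}{N-n_i}\prod_{i\notin A}\frac{1}{n_i^{k_i}}.
\]

\begin{theorem}\label{thm:dia}
With the integers \eqref{eq:c}, we have $\zeta_N^{\dia}(\bk)=\sum_{\bl\in\II_k^{\geq2}}c_{\bk;\bl}\,\zeta_N(\bl)$ for all $N\geq1$ and $\bk\in\II_k^{\mathrm{adm}}$.
\end{theorem}

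To state the recursion, call a word \emph{admissible} if it is empty, or if it begins with $y$ and ends with $x$.
For distinct letters $\xi,\xi'\in\{x,y\}$ and $i,j\geq1$, put
\begin{align*}
[\xi^i]&\coloneqq\xi^i-u\one_{i>1}\,\xi^{i-1},\\
[\xi^i\xi'^{\,j}]&\coloneqq\xi^i\xi'^{\,j}-u\one_{i>1}\,\xi^{i-1}\xi'^{\,j}-u\one_{j>1}\,\xi^i\xi'^{\,j-1}+u^2\one_{i=j=1},
\end{align*}
where $\one_P$ is $1$ if $P$ holds and $0$ otherwise.
For $w=y^{c_1}x^{c_2}\cdots y^{c_{2s-1}}x^{c_{2s}}$ with $s\geq1$ and all $c_i\geq1$, let
\begin{align*}
O(w)&\coloneqq[y^{c_1}x^{c_2}][y^{c_3}x^{c_4}]\cdots[y^{c_{2s-1}}x^{c_{2s}}],\\
E(w)&\coloneqq[y^{c_1}][x^{c_2}y^{c_3}]\cdots[x^{c_{2s-2}}y^{c_{2s-1}}][x^{c_{2s}}],
\end{align*}
and set $O(1)=E(1)=1$.
Denote the coefficients of $u^j$ by $O_jw$ and $E_jw$; they are combinations of admissible words.
The operator $\cD$ of \cite{HMSW} is the linear map on the span of the admissible words given by $\cD(1)=1$ and
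\begin{equation}\label{eq:recursion}
\cD(w)=-\sum_{j\geq1}\cD(E_jw)\,x^j+\sum_{j\geq2}\cD(O_jw-E_jw)\,yx^{j-1}\qquad(w\neq1).
\end{equation}
In \cite[Section~1.2]{HMSW} the brackets are multiplied out: the set $A$ there records the deleted pairs of letters, and the set $B$ records the lowered exponents.

\begin{theorem}\label{thm:recursion}
With the integers \eqref{eq:c}, we have $\cD(\sw(\bk))=\sum_{\bl\in\II_k^{\geq2}}c_{\bk;\bl}\,\sw(\bl)$ for all $\bk\in\II_k^{\mathrm{adm}}$.
\end{theorem}

So our coefficients are exactly those of \cite{HMSW}, and the identities of \cite[Theorems~1.8 and~2.5]{HMSW} follow as well.
The separate result of that paper on Kawashima's relations is not treated here.

\subsection{Organization}
Section~\ref{sec:outline} introduces the product $\Phi_N$ and reduces Theorem~\ref{thm:main} to three properties of $T(u)$.
These are checked in Section~\ref{sec:difference}, which finishes the proof of the main result.
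Sections~\ref{sec:dia} and~\ref{sec:recursion} prove the two complements.

\section{An outline of the proof and \texorpdfstring{$\Phi_N$}{the product}}\label{sec:outline}

\begin{definition}
For $n\geq1$, let $a_n\coloneqq(1-x/n)^{-1}$ and $b_n\coloneqq(1-y/n)^{-1}$.
We put $\Phi_1\coloneqq1$ and
\[
\Phi_N\coloneqq(b_{N-1}a_1)(b_{N-2}a_2)\cdots(b_1a_{N-1}).
\]
\end{definition}

Let $\bk\in\II_k^{\mathrm{adm}}$, and let $w_1,\dots,w_k$ be the letters of $\sw(\bk)$ from left to right.
With $\omega_x(t)\coloneqq1/t$ and $\omega_y(t)\coloneqq1/(1-t)$, Kontsevich's formula (see \cite{Zagier}) expresses $\zeta(\bk)$ as the convergent integral
\begin{equation}\label{eq:integral}
\zeta(\bk)=\int_{0<t_1<\cdots<t_k<1}\omega_{w_1}(t_1)\cdots\omega_{w_k}(t_k)\,dt_1\cdots dt_k.
\end{equation}

\begin{lemma}\label{lem:limit}
We have $\lim_{N\to\infty}\langle\Phi_N,\sw(\bk)\rangle=\zeta(\bk)$.
\end{lemma}

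\begin{proof}
Expanding the geometric series gives the Riemann sum
\begin{equation}\label{eq:Riemann}
\langle\Phi_N,\sw(\bk)\rangle=\sum_{\substack{0<n_1\leq\cdots\leq n_k<N\\ n_i<n_{i+1}\text{ if }w_iw_{i+1}=xy}}\ \prod_{i:\,w_i=x}\frac1{n_i}\prod_{i:\,w_i=y}\frac1{N-n_i}.
\end{equation}
Put $M=N-1$, and cut the simplex in \eqref{eq:integral} into cells according to the values $n_i=\lceil Mt_i\rceil$.
Each weakly increasing tuple $(n_i)$ in $\{1,\dots,M\}$ gives a cell of volume at least $M^{-k}/k!$, and the volume is $M^{-k}$ if the $n_i$ are distinct.
Spreading each summand uniformly over its cell writes \eqref{eq:Riemann} as the integral of a step function.
At a fixed point of the simplex the $n_i$ are distinct for large $N$, so these functions converge pointwise to the integrand of \eqref{eq:integral}.
Since $n_i\geq Mt_i$ and $N-n_i\geq M(1-t_i)$, they are bounded by $k!$ times that integrand.
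Dominated convergence gives the claim.
\end{proof}

Let $J\coloneqq xR+Ry$.
This is the set of series in which every admissible word has coefficient zero.

\begin{proposition}\label{prop:key}
The following hold.
\begin{enumerate}
\item\label{it:step} $\Phi_{N+1}=T(1/N)\,\Phi_N$ for every $N\geq1$.
\item\label{it:first} $T_1f=xf+fy$ for every $f\in R$. In particular, $T_1(R)\subset J$.
\item\label{it:stable} $T_j(J)\subset J$ for every $j\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:key}]
We apply \eqref{it:step} repeatedly and expand each factor as $T(1/n)=\mathrm{id}+\sum_{l\geq1}n^{-l}T_l$.
This gives
\[
\Phi_N=T\bigl(\tfrac1{N-1}\bigr)\cdots T\bigl(\tfrac12\bigr)T\bigl(\tfrac11\bigr)(1)=\sum_{\bl=(l_1,\dots,l_s)}\zeta_N(\bl)\,T_{l_s}\cdots T_{l_1}(1),
\]
where $\bl$ runs over all indices, including the empty one.
The term for $\bl$ is homogeneous of degree $l_1+\cdots+l_s$.
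By \eqref{it:first} and \eqref{it:stable}, it lies in $J$ whenever some $l_i$ equals $1$.
Taking the coefficient of $\sw(\bk)$, we obtain
\begin{equation}\label{eq:finite}
\langle\Phi_N,\sw(\bk)\rangle=\sum_{\bl\in\II_k^{\geq2}}c_{\bk;\bl}\,\zeta_N(\bl).
\end{equation}
Now let $N\to\infty$ and use Lemma~\ref{lem:limit}.
\end{proof}

\section{Difference calculation}\label{sec:difference}

Write $X\coloneqq\sigma(x)=x+\eta$ and $Y\coloneqq\sigma(y)=y+\eta$, so that \eqref{eq:eta} reads $\eta=u(XY-yx)$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\eqref{it:step}
Specialize $u$ to $1/N$, so that $XY-N\eta=yx$.
For positive integers $m,n$ with $m+n=N$, we have
\[
(n-X)(m-Y)=mn-mx-ny-N\eta+XY=(m-y)(n-x).
\]
Dividing by $mn$ and inverting, we get the exchange relation
\begin{equation}\label{eq:exchange}
\sigma(b_ma_n)=a_nb_m\qquad(m+n=N,\ u=1/N).
\end{equation}
Hence
\[
T(1/N)\,\Phi_N=b_N\,(a_1b_{N-1})(a_2b_{N-2})\cdots(a_{N-1}b_1)\,a_N=\Phi_{N+1}.
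\]

\eqref{it:first}
The coefficient of $u$ in $\sigma$ is the derivation that sends both $x$ and $y$ to $xy-yx$.
The derivation $f\mapsto(x-y)f-f(x-y)$ does the same, so the two coincide.
By \eqref{eq:T},
\[
T_1f=yf+(x-y)f-f(x-y)+fx=xf+fy.
\]

\eqref{it:stable}
From $\eta-uXY=-uyx$ we get
\begin{equation}\label{eq:XY}
X(1-uY)=(1-uy)x,\qquad(1-uX)Y=y(1-ux).
\end{equation}
Thus $(1-uy)^{-1}X=x(1-uY)^{-1}$ and $Y(1-ux)^{-1}=(1-uX)^{-1}y$.
By \eqref{eq:T}, the map $T(u)$ therefore sends a word beginning with $x$ into $xR$, and a word ending with $y$ into $Ry$.
Taking the coefficient of $u^j$ shows the same for $T_j$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:HMSW} are now proved.

\section{The expansion of \texorpdfstring{$\zeta^{\dia}$}{diamond}-values}\label{sec:dia}

\begin{proof}[Proof of Theorem~\ref{thm:dia}]
Let $d_n\coloneqq1+(y-x)/n$ and
\[
\Theta_N\coloneqq\prod_{n=1}^{N-1}b_{N-n}d_na_n,
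\]
where $n$ increases from left to right.
Since $d_na_n=1+\sum_{j\geq1}yx^{j-1}/n^j$, expanding the product gives $\langle\Theta_N,\sw(\bk)\rangle=\zeta_N^{\dia}(\bk)$.
Here the set $A$ records the letters $y$ taken from the factors $b_{N-n}$.
By \eqref{eq:finite}, it is enough to prove that $\Theta_N\equiv\Phi_N\pmod J$.

If $m+n=N$, then $N-x=mb_m^{-1}+nd_n$, and so
\[
(N-x)\,b_md_n=md_n+nd_nb_md_n=d_nb_m\,(N-x).
\]
As $N-x=Na_N^{-1}$ commutes with every $a_n$, it follows that $a_N^{-1}\Theta_Na_N=\prod_{n=1}^{N-1}d_nb_{N-n}a_n$.
Using $\sigma(d_n)=d_n$ and \eqref{eq:exchange}, we find
\[
T(1/N)\bigl(a_N^{-1}\Theta_Na_Nd_N\bigr)=b_N\Biggl(\prod_{n=1}^{N-1}d_na_nb_{N-n}\Biggr)d_Na_N=\Theta_{N+1}.
\]
Because $a_N^{-1}=1-x/N$ and $a_Nd_N=1+a_Ny/N$, the series $a_N^{-1}\Theta_Na_Nd_N$ is congruent to $\Theta_N$ modulo $J$.
Proposition~\ref{prop:key}\,\eqref{it:stable} then gives $\Theta_{N+1}\equiv T(1/N)\,\Theta_N$.
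Starting from $\Theta_1=\Phi_1=1$, we conclude by induction, using parts \eqref{it:step} and \eqref{it:stable} of that proposition.
\end{proof}

\section{The recursion for \texorpdfstring{$\cD$}{D}}\label{sec:recursion}

Define the transposes of $O$ and $E$ on $R$ by
\[
O^*f\coloneqq\sum_w\langle f,O(w)\rangle\,w,\qquad E^*f\coloneqq\sum_w\langle f,E(w)\rangle\,w,
\]
where $w$ runs over the admissible words.
Both maps vanish on $J$.
Put
\[
p\coloneqq1-ux-uy,\qquad g\coloneqq(1-u^2yx)^{-1},\qquad h\coloneqq(1-u^2xy)^{-1},
\]
and note that $xg=hx$ and $gy=yh$.
For $\lambda,\mu\in R$, let $I_{\lambda,\mu}$ be the linear map that acts on a word by simultaneously inserting $\lambda$ in the middle of each adjacent pair $yx$ and $\mu$ in the middle of each adjacent pair $xy$.

\begin{lemma}\label{lem:transpose}
We have $O^*(1)=g$ and $E^*(1)=1$.
For $f\in yRx$, we have
\[
O^*f=g\,I_{p,g}(f)\,g,\qquad E^*\bigl((1-uy)^{-1}f\,(1-ux)^{-1}\bigr)=I_{h,p}(f).
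\]
\end{lemma}

\begin{proof}
We list the ways in which an admissible word $v$ can occur in some $O(w)$.
Each maximal block $y^ix^j$ of $v$ comes from one bracket, which was either kept or shortened by one letter.
The possible contents of that bracket, with their coefficients, add up to $y^ipx^j$.
Before, between, and after the blocks, any number of brackets $[yx]$ may have been deleted, each with coefficient $u^2$.
This gives a factor $g$ in each of these places, and proves the formulas for $O^*$.

For $E$, the same argument applies to the inner brackets, with $x$ and $y$ interchanged.
The two outer brackets are never deleted, and they contribute the factors $1-uy$ and $1-ux$.
Hence $E^*(1)=1$ and $E^*f=(1-uy)\,I_{h,p}(f)\,(1-ux)$ for $f\in yRx$.
On $yRx$, the map $I_{h,p}$ commutes with left multiplication by $y$ and with right multiplication by $x$, so the stated formula follows.
\end{proof}

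\begin{proposition}\label{prop:ET}
We have $E^*\,T(u)=O^*$.
\end{proposition}

\begin{proof}
Let $\beta$ be the ring endomorphism of $R$ with $\beta(x)=x-uxy$ and $\beta(y)=y-uxy$.
It changes each word only by longer words, so it is bijective.
It therefore suffices to compare the two sides on $\beta(w)$ for each word $w$.
By \eqref{eq:XY}, the composite $\alpha\coloneqq\sigma\beta$ satisfies $\alpha(x)=(1-uy)x$ and $\alpha(y)=y(1-ux)$.

If $w$ is not admissible, then $\beta(w)\in J$, and both sides vanish by Proposition~\ref{prop:key}\,\eqref{it:stable}.
For $w=1$, we have $T(u)(1)\equiv1+u^2(1-uy)^{-1}yx(1-ux)^{-1}\pmod J$.
By Lemma~\ref{lem:transpose}, the map $E^*$ sends this to $1+u^2yhx=g=O^*(1)$.

It remains to treat $w=yvx$, where $v$ is any word.
Since $\beta(w)\equiv y\beta(v)x\pmod J$, Lemma~\ref{lem:transpose} reduces the claim to
\begin{equation}\label{eq:goal}
I_{h,p}\bigl(y(1-ux)\,\alpha(v)\,(1-uy)x\bigr)=g\,I_{p,g}\bigl(y\,\beta(v)\,x\bigr)\,g.
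\end{equation}
We express the insertions by transfer matrices.
Let $\rho_{\lambda,\mu}\colon R\to M_2(R)$ be the ring homomorphism given by
\[
\rho_{\lambda,\mu}(y)=\begin{pmatrix}y&y\lambda\\0&0\end{pmatrix},\qquad
\rho_{\lambda,\mu}(x)=\begin{pmatrix}0&0\\x\mu&x\end{pmatrix}.
\]
The row records the current letter and the column records the next one, both in the order $y,x$.
With the column vector $\be\coloneqq(0,1)^{\mathsf T}$, we thus have
\begin{equation}\label{eq:transfer}
I_{\lambda,\mu}(yfx)=y\,(1,\lambda)\,\rho_{\lambda,\mu}(f)\,\be\,x\qquad(f\in R).
\end{equation}
Put
\[
\rho\coloneqq\rho_{p,g},\qquad\rho'\coloneqq\rho_{h,p},\qquad G\coloneqq\begin{pmatrix}1&-uy\\ux&1-u^2xy\end{pmatrix}.
\]
Multiplying out and using $xg=hx$, we find
\begin{align*}
G\,\rho(x-y)&=\begin{pmatrix}-y-uyxg&-y+uy^2\\x-uxy&x-uxy+u^2xy^2\end{pmatrix}=\rho'(x-y)\,G,\\
G\,\rho(x)\,\rho(1-uy)&=\begin{pmatrix}-uyh\\1\end{pmatrix}\bigl(x-uxy,\ x-uxy+u^2xy^2\bigr)=\rho'(1-uy)\,\rho'(x)\,G.
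\end{align*}
These say that $G\rho(\beta(f))=\rho'(\alpha(f))G$ for $f=x-y$ and for $f=x$.
The same identity then holds for every polynomial $f$ in $x$ and $y$, in particular for $f=v$.
At the two ends, we have
\begin{gather*}
\rho'(1-uy)\,\be=\begin{pmatrix}-uyh\\1\end{pmatrix}=G\,\be\,h,\\
(1,h)\,\rho'(1-ux)\,G=h\,(1-ux+u^2x^2,\ 1-ux)\,G=h\,(1,p).
\end{gather*}
By \eqref{eq:transfer}, the left-hand side of \eqref{eq:goal} is therefore
\begin{align*}
y\,(1,h)\,\rho'(1-ux)\,\rho'(\alpha(v))\,G\,\be\,hx
&=yh\,(1,p)\,\rho(\beta(v))\,\be\,hx\\
&=gy\,(1,p)\,\rho(\beta(v))\,\be\,xg,
\end{align*}
which is the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Put $V_{\bl}\coloneqq T_{l_s}\cdots T_{l_1}(1)$ and $V_\varnothing\coloneqq1$.
On the span of the admissible words, define $\cD'(w)\coloneqq\sum_{\bl}\langle V_{\bl},w\rangle\,\sw(\bl)$, where $\bl$ runs over all indices.
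As in Section~\ref{sec:outline}, an index containing $1$ contributes nothing, so we have to show that $\cD'=\cD$.
Clearly $\cD'(1)=1$.

Let $w\neq1$ be an admissible word and let $m\geq1$.
Proposition~\ref{prop:ET} gives $\langle T(u)V_{\bl},E(w)\rangle=\langle V_{\bl},O(w)\rangle$.
The coefficient of $u^m$ in this identity reads
\[
\langle V_{(\bl,m)},w\rangle=-\sum_{j=1}^{m-1}\langle V_{(\bl,m-j)},E_jw\rangle+\langle V_{\bl},O_mw-E_mw\rangle.
\]
Multiply by $\sw(\bl)\,yx^{m-1}$ and sum over all $\bl$ and $m$.
Neither $w$ nor any $E_jw$ involves the empty word, so the result is
\[
\cD'(w)=-\sum_{j\geq1}\cD'(E_jw)\,x^j+\sum_{m\geq1}\cD'(O_mw-E_mw)\,yx^{m-1}.
\]
Finally $O_1w=E_1w$, since each is minus the sum of the words obtained by lowering one exponent $c_i>1$ by one.
Thus $\cD'$ satisfies \eqref{eq:recursion}, and $\cD'=\cD$ by induction on the length of $w$.
\end{proof}

\begin{thebibliography}{99}

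\bibitem{Brown}
F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.

\bibitem{Drinfeld}
V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\QQ}/\QQ)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{Ecalle}
J.~Ecalle, \emph{The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles}, in: Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation, Vol.~II, Edizioni della Normale, Pisa, 2011, 27--211.

\bibitem{Hirose}
M.~Hirose, \emph{Confluence relations, Hoffman basis over $\ZZ_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

\bibitem{HMSW}
M.~Hirose, T.~Maesaka, S.~Seki, and T.~Watanabe, \emph{The $\ZZ$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

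\bibitem{HMW}
M.~Hirose, T.~Maesaka, and T.~Watanabe, \emph{A unified proof of conjectures on the spaces of multiple $q$-zeta values}, arXiv:2605.28584.

\bibitem{HMS}
M.~Hirose, T.~Matsusaka, and S.~Seki, \emph{A discretization of the iterated integral expression of the multiple polylogarithm}, arXiv:2404.15210.

\bibitem{vI}
J.-W.~M.~van Ittersum, \emph{Multiple $q$-zeta values as polynomials in partition multiplicities}, arXiv:2611.06301.

\bibitem{KS}
M.~Kaneko and M.~Sakata, \emph{On multiple zeta values of extremal height}, Bull. Aust. Math. Soc. \textbf{93} (2016), 186--193.

\bibitem{MSW}
T.~Maesaka, S.~Seki, and T.~Watanabe, \emph{Deriving two dualities simultaneously from a family of identities for multiple harmonic sums}, arXiv:2402.05730.

\bibitem{MV}
J.~Moser and A.~P.~Veselov, \emph{Discrete versions of some classical integrable systems and factorization of matrix polynomials}, Comm. Math. Phys. \textbf{139} (1991), 217--243.

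\bibitem{MS}
H.~Murahara and M.~Sakata, \emph{On multiple zeta values and finite multiple zeta values of maximal height}, Int. J. Number Theory \textbf{14} (2018), 975--987.

\bibitem{Seki}
S.~Seki, \emph{Hirose's refinement of Brown's theorem: an exposition}, arXiv:2612.51098.

\bibitem{Zagier}
D.~Zagier, \emph{Values of zeta functions and their applications}, in: First European Congress of Mathematics, Vol.~II (Paris, 1992), Progr. Math. \textbf{120}, Birkh\"auser, Basel, 1994, 497--512.

\end{thebibliography}

\end{document}
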